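\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{typearea}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\emptyset{\varnothing}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{ORNAMENTS WITHOUT THE WHITNEY TRICK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melikhov's theorem that the $\mu$-invariant determines an ornament of three
connected closed oriented $(2k-1)$-manifolds in $\R^{3k-1}$, $k>2$, up to ornament homotopy.
After an ambient isotopy, two ornaments with the same invariant are joined by four homotopies, each of which
moves one component and comes from the Hurewicz theorem.
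Neither surgery nor ``concordance implies homotopy'' is used, and the proof also covers $k=2$.
\end{abstract}

\maketitle

\section{Introduction}

By an {\it ornament} we mean a triple $f=(f_1,f_2,f_3)$ of continuous maps $f_i\colon X_i\to\R^m$ whose three images
have no point in common.
Two ornaments are {\it ornament homotopic}, written $f\sim g$, if they are joined by a homotopy that keeps this
property at all times.
In particular, one component may be moved by an arbitrary homotopy in the complement of the intersection of
the other two.

The notion is due to Vassiliev \cite{Va}, following the work of Fenn and Taylor on doodles \cite{FT}.
Melikhov \cite[Theorem 1]{M1}, \cite[Theorem 1.1]{M3} proved that for connected closed oriented $(2k-1)$-manifolds
in $\R^{3k-1}$, $k>2$, ornament homotopy is detected by a single integer $\mu$.
He cancels the triple points of a generic homotopy by surgery, which produces a concordance, and then appeals to
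his theorem that ornament concordance implies ornament homotopy in codimension at least three
\cite[Theorem 1.3]{M2}.
Avvakumov, Mabillard, Skopenkov and Wagner \cite[\S1.3]{AMSW}, building on \cite{MW}, classified ornaments of
spheres up to concordance for all $k\ge2$, also by surgery.

Our proof never looks at the triple points of a homotopy.
We shrink the third component to a few small spheres joined by arcs, and arrange that these are the same for both
ornaments.
After that the first two components are constrained only inside a few small cubes, where the two ornaments
already agree.

\section{$\mu$-invariant}

Throughout, $k\ge2$, $n=2k-1$ and $m=3k-1$, and $X_1,X_2,X_3$ are connected closed oriented PL $n$-manifolds.
Homology has integer coefficients.
We write
\[D_f=f_1(X_1)\cap f_2(X_2),\]
so that $f$ is an ornament precisely when $f_3$ maps into $\R^m\but D_f$.

The linear map $L\colon(\R^m)^3\to\R^{2m}$, $L(a,b,c)=(2a-b-c,\,2b-a-c)$, vanishes exactly when $a=b=c$.
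So an ornament $f$ gives a map
\[L\circ(f_1\x f_2\x f_3)\colon X_1\x X_2\x X_3\to\R^{2m}\but0\simeq S^{2m-1}.\]
As $3n=2m-1$, this map has a degree once $S^{2m-1}$ is oriented.
The degree is the invariant $\mu(f)$ of \cite{M1}; it does not change under ornament homotopy.

We will compute $\mu$ by counting meridians of $D_f$.
In $\R^m=\R^{k-1}\x\R^k\x\R^k$ consider the cube $Q=[-2,2]^m$ and the disks
\[P_1=Q\cap(\R^{k-1}\x\R^k\x0),\qquad P_2=Q\cap(\R^{k-1}\x0\x\R^k),\qquad T=0\x[-1,1]^{2k}.\]
Their only common point is $0$.
Let $S$ be the $n$-sphere $\partial T$, and fix orientations of $P_1$ and $P_2$.
A {\it box} for $f$ is an orientation preserving affine embedding $\phi\colon Q\to\R^m$ such that, for $i=1,2$,
the map $f_i$ restricts to an orientation preserving homeomorphism $f_i^{-1}(\phi Q)\to\phi P_i$.
The {\it meridian} of the box is the sphere $\phi S\subset\R^m\but D_f$.

\begin{lemma}\label{count}
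The sphere $S$ can be oriented, once and for all, so that the following holds.
If $\phi_1,\dots,\phi_N$ are boxes for an ornament $f$ and
\begin{equation}\label{sum}
f_{3*}[X_3]=\sum_{j=1}^N\eps_j[\phi_jS]\quad\text{in }H_n(\R^m\but D_f),
\end{equation}
then $\mu(f)=\sum\eps_j$.
\end{lemma}

\begin{proof}
Let $G(x,y,z)=L(f_1(x),f_2(y),z)$.
Then $\lambda(\alpha)=G_*([X_1]\x[X_2]\x\alpha)$ defines a homomorphism
$\lambda\colon H_n(\R^m\but D_f)\to H_{2m-1}(\R^{2m}\but0)=\Z$, which sends $f_{3*}[X_3]$ to $\mu(f)$.
If $\phi$ is a box, $G$ has exactly one zero on the $2m$-manifold $X_1\x X_2\x\phi T$, and $\lambda[\phi S]$ is
the local degree at this zero.
In the local coordinates $P_1\x P_2\x T$ given by the box, $G$ is the nonsingular linear map
$(A\oplus A)\circ L|_{P_1\x P_2\x T}$, where $A$ is the linear part of $\phi$.
Since $\det(A\oplus A)>0$, the local degree is $\pm1$ with a sign independent of $f$ and $\phi$.
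Orient $S$ so that it is $+1$.
\end{proof}

Call $f$ {\it generic} if $f_1$ and $f_2$ are PL, $\dim D_f\le k-1$, and $D_f$ has a triangulation in which
every interior point of every $(k-1)$-simplex is the center of arbitrarily small boxes.
By general position, any ornament becomes generic after an arbitrarily small homotopy, which by compactness is
an ornament homotopy.%
\footnote{Make $f_1$ and $f_2$ linear on the simplices of fine triangulations, with the images of the vertices in
general position.
Off a polyhedron $\Sigma_i$ of dimension $<n$, each point of $f_i(X_i)$ then has a single preimage, which is interior to
an $n$-simplex.
A small translation of $f_2$ makes the simplices of $f_2(X_2)$ and $\Sigma_2$ transverse to those of $f_1(X_1)$ and
$\Sigma_1$.
Now $\dim D_f\le 2n-m=k-1$ and $\dim\big(D_f\cap(\Sigma_1\cup\Sigma_2)\big)\le k-2$, and at all other points of $D_f$
there are small boxes, except that orientations may be wrong.
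Changing the sign of one coordinate in the first, second or third factor of $\R^{k-1}\x\R^k\x\R^k$ multiplies
the orientations of $(Q,P_1,P_2)$ by $(-,-,-)$, $(-,-,+)$ or $(-,+,-)$, respectively (the first is available as $k\ge2$).
These generate all eight triples of signs, so the orientations can be corrected.}

\begin{lemma}\label{span}
Every generic ornament has a presentation \eqref{sum} with pairwise disjoint boxes and with all $\eps_j=\pm1$.
\end{lemma}

\begin{proof}
The group $H^{k-1}(D_f)$ is generated by the classes $\sigma^*$ of the cochains dual to the $(k-1)$-simplices $\sigma$.
If a box $\phi$ is centered inside $\sigma$, its meridian bounds the disk $\phi T$, which meets $D_f$ transversely in
a single point of $\sigma$.
So the Alexander duality isomorphism $H_n(\R^m\but D_f)\cong H^{k-1}(D_f)$ takes $[\phi S]$ to $\pm\sigma^*$.
Finally, each $\sigma$ has room for any number of small disjoint boxes.
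\end{proof}

\begin{example}\label{ex}
Map an $n$-simplex of $X_1$ and an $n$-simplex of $X_2$ linearly so that their interiors cross transversely,
extend to $X_1$ and $X_2$, and put the result in general position.
This gives a pair $(f_1,f_2)$ that has a box $\phi$.
If $f_3\colon X_3\to\phi S$ has degree $d$, then $\mu(f)=d$ by Lemma \ref{count}.
Thus $\mu$ takes every integer value.
\end{example}

\section{Classification}

\begin{theorem}\label{main}
Let $k\ge2$, and let $f$ and $g$ be ornaments in $\R^{3k-1}$ of connected closed oriented PL $(2k-1)$-manifolds
$X_1,X_2,X_3$.
Then $f\sim g$ if and only if $\mu(f)=\mu(g)$.
\end{theorem}

We use two classical facts.

\smallskip\noindent
{\bf(A)} {\it Let $K\subset\R^m$ be a compact polyhedron of dimension $\le k-1$.
Two maps $u,v\colon X_i\to\R^m\but K$ with $u_*[X_i]=v_*[X_i]$ are homotopic.}

\smallskip
This is a case of the Hopf--Whitney theorem, and is proved as follows.
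Since $n+(k-1)<m$, the space $\R^m\but K$ is $(n-1)$-connected by general position.
The complement of an open $n$-simplex in $X_i$ collapses to an $(n-1)$-polyhedron, so $u$ and $v$ are null-homotopic
on it.
Hence they factor, up to homotopy, through the degree one map $X_i\to S^n$ shrinking this complement to a point.
The two resulting maps of $S^n$ are homologous, and so homotopic by the Hurewicz theorem.

\smallskip\noindent
{\bf(B)} {\it Let $\phi_1,\dots,\phi_N$ and $\psi_1,\dots,\psi_N$ be orientation preserving PL embeddings $Q\to\R^m$,
the images within each family being pairwise disjoint.
Then there is a PL ambient isotopy $h_t$ of $\R^m$ with $h_1\psi_j=\phi_j$ for all $j$.}

\smallskip
This is the disk theorem \cite[3.34]{RS}, applied to one cube at a time, with compact support in the connected
complement of the cubes already in place.

\begin{proof}[Proof of Theorem \ref{main}]
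Suppose that $\mu(f)=\mu(g)$.
We may assume that $f$ and $g$ are generic, and also that $D_f$ and $D_g$ each contain a $(k-1)$-simplex.%
\footnote{If $D_f$ contains none, then $H_n(\R^m\but D_f)\cong H^{k-1}(D_f)=0$.
By (A), we can shrink $f_3$ in $\R^m\but D_f$ to a point outside a round ball containing $f_1(X_1)\cup f_2(X_2)$.
Inside this ball, move $(f_1,f_2)$ linearly to a pair as in Example \ref{ex}.}

{\it Step 1: common boxes.}
Lemma \ref{span} gives presentations \eqref{sum} for $f$ and for $g$, with boxes $\phi_j$ and $\psi_j$, say.
By Lemma \ref{count}, the two lists of signs have the same sum.
Either presentation can be lengthened by two cancelling terms: take a new small box and a translate of it along
the same $(k-1)$-simplex, with opposite signs.
So, after reordering, we may assume that both lists of signs are $\eps_1,\dots,\eps_N$, where $N\ge1$.
Replace $g$ by $h_1g\sim g$, with $h_t$ given by (B).
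Now the $\phi_j$ are boxes for both $f$ and $g$, and the same cycle $\sum\eps_j\,\phi_jS$ represents
$f_{3*}[X_3]$ in $\R^m\but D_f$ and $g_{3*}[X_3]$ in $\R^m\but D_g$.

{\it Step 2: a common third component.}
The union of the images of $f_1,f_2,g_1,g_2$ is a polyhedron of codimension $k\ge2$, so its complement is connected.
This complement meets every meridian $\phi_jS$.
Join the meridians by arcs in it to obtain a connected polyhedron $C$.
Then for $i=1,2$
\begin{equation}\label{E}
C\cap f_i(X_i)=C\cap g_i(X_i)=E_i,\qquad\text{where }E_i:=\bigcup_j\phi_j(S\cap P_i).
\end{equation}
Each $E_i$ is a union of $(k-1)$-spheres in the interiors of the boxes, and $E_1\cap E_2=\emptyset$.
Since $C$ is connected, the class $\sum\eps_j[\phi_jS]\in H_n(C)$ is represented by a map $S^n\to C$.
Composing it with a degree one map $X_3\to S^n$, we get $c\colon X_3\to C$ with $c_*[X_3]=\sum\eps_j[\phi_jS]$.

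{\it Step 3: four homotopies.}
We claim that
\[(f_1,f_2,f_3)\sim(f_1,f_2,c)\sim(g_1,f_2,c)\sim(g_1,g_2,c)\sim(g_1,g_2,g_3).\]
The three middle triples are ornaments by \eqref{E}.
The maps $f_3$ and $c$ are homologous in $\R^m\but D_f$, so by (A) they are homotopic there.
This is the first homotopy, and the last one is obtained in the same way in $\R^m\but D_g$.

The PL cycles $f_1(X_1)$ and $g_1(X_1)$ coincide in each box, where both are the oriented disk $\phi_jP_1$.
So their difference is a cycle in $W=\R^m\but\bigcup_j\operatorname{Int}\phi_jQ$.
But $W$ is homotopy equivalent to a wedge of $(m-1)$-spheres and $0<n<m-1$, whence $H_n(W)=0$.
As $W$ misses $E_2$, the maps $f_1$ and $g_1$ are homologous in $\R^m\but E_2$, and by (A) they are homotopic there.
Since $f_2(X_2)\cap c(X_3)\subset E_2$, this is the second homotopy.
By the same argument $f_2$ and $g_2$ are homotopic in $\R^m\but E_1$.
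Since $g_1(X_1)\cap c(X_3)\subset E_1$, this is the third one.
\end{proof}

\section{Discussion}

The proofs in \cite{M1} and \cite{AMSW} first join components of a double intersection by surgery, so that two
triple points can be cancelled along an arc; see \cite{Sk} for a metastable version.
In the proof above the double intersections stay disconnected, and the intersection of $g_1(X_1)$ with $f_2(X_2)$ is not
controlled at all outside the boxes.
Every move is an ornament homotopy from the start, so the sunny collapsing argument of \cite{M2} is not needed either.
This is why the case $k=2$, of three $3$-manifolds in $\R^5$, requires no extra work.
In that case I know of an earlier classification only up to concordance \cite{AMSW}.
For $k=1$ the invariant $\mu$ is incomplete (see \cite{Va} and \cite[\S1]{M3}).

Several ingredients are borrowed.
Changing one component according to its homotopy class in a complement is standard in link homotopy since
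Milnor \cite{Mi}; compare also \cite[Lemma 2.1(b)]{AMSW}.
Lemma \ref{count} expresses $\mu$ as the linking number of one component with the intersection of the others.
This viewpoint, and the use of small linking spheres in the manner of van Kampen's finger moves, are found
in the work of Mabillard and Wagner \cite[\S5.3]{MW}.
Step 1 imitates the usual geometric proof of Hopf's degree theorem, where two signed collections of disks are matched by
an isotopy.
What appears to be new is the observation that, once the boxes are matched, the first two components can be
exchanged outright.

This exchange moves entire components and creates self-intersections freely.
So the argument is not a substitute for the local Whitney tricks of \cite{MW} and \cite{AMSW} in their applications to
Tverberg-type problems.

\end{document}
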